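\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\msE}{\mathscr{E}}
\newcommand{\msF}{\mathscr{F}}
\newcommand{\msP}{\mathscr{P}}
\newcommand{\msX}{\mathscr{X}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mr}{\mathrm}
\newcommand{\bfa}{\mathbf{a}}

\begin{document}

\title[Dihedral opers and the Eichler-Shimura decomposition]{Dihedral opers and \\ the Eichler-Shimura decomposition \\ in positive characteristic}
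\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakabayashi's analogue of the Eichler-Shimura isomorphism is a canonical splitting of the de Rham cohomology of the even symmetric products of a dormant $\mathrm{SL}_2$-oper on a general pointed curve. It was deduced from the generic \'etaleness of the moduli space of dormant $\mathrm{PGL}_n$-opers. We give a short proof that uses neither this moduli space nor its deformation theory. In positive genus, we recover the same splitting from Mochizuki's irreducibility theorem in rank two and a residue calculation for the function $z^a$. In genus zero, we show by an example in characteristic $109$ that the original construction can fail, and we obtain a canonical splitting by a different, elementary construction.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

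\subsection{The Eichler-Shimura isomorphism as a splitting}

Let $\msX = (X, \{\sigma_i\}_{i=1}^r)$ be an $r$-pointed stable curve of genus $g$. Write $D$ for the divisor of marked points and $\Omega := \omega_X(D)$. A $\mr{PGL}_2$-oper $\msE$ on $\msX$ has a $2l$-th symmetric product $\mr{Sym}^{2l}\msE = (\mcV, \nabla)$ for each $l \geq 1$. If the characteristic is $0$ or greater than $2l$, the oper filtration gives an exact sequence
\begin{equation} \label{Hodge}
0 \longrightarrow H^0(X, \Omega^{l+1}) \longrightarrow H^1_{\mr{dR}}(X, \mr{Sym}^{2l}\msE) \longrightarrow H^1(X, \Omega^{-l}) \longrightarrow 0,
\end{equation}
whose last term is Serre dual to $H^0(X, \Omega^{l+1}(-D))$. For the uniformizing oper on a complex modular curve, the first term consists of the modular forms of weight $2l+2$. The theorem of Eichler and Shimura (cf.~\cite{Eic}, \cite{Shi}) says that the complex conjugates of the cusp forms provide a complement to it.

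\subsection{The decomposition for dormant opers}

Suppose now that the base field $k$ is algebraically closed of characteristic $p > 2l$, and that $\msE$ is {\it dormant}, i.e., its $p$-curvature is zero. The horizontal sections of $\mcV$ then offer a candidate for a complement. Consider the composite
\begin{equation} \label{kappa}
\kappa_l : H^1(X, \mr{Ker}(\nabla)) \xrightarrow{\ \theta_l \ } H^1_{\mr{dR}}(X, \mr{Sym}^{2l}\msE) \longrightarrow H^1(X, \Omega^{-l}),
\end{equation}
where $\theta_l$ comes from the inclusion of $\mr{Ker}(\nabla)$ in the de Rham complex. Whenever $\kappa_l$ is bijective, $\theta_l \circ \kappa_l^{-1}$ splits (\ref{Hodge}).

Our purpose is to give a short proof of the following statement, due to Wakabayashi (cf.~\cite[Theorems A and 7.7]{Wak1}, where the weight $2l+2$ is at most $p-1$). By {\it canonical} we mean that the splitting involves no choice beyond the pair $(\msX, \msE)$, so that isomorphisms of such pairs preserve it.

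\begin{intthm}[cf. Theorem \ref{ThPos} and Proposition \ref{PrZero}] \label{ThA}
Let $2g-2+r > 0$ and $2 \leq 2l < p$. If $\msX$ is general in $\overline{\mcM}_{g,r}$, then (\ref{Hodge}) has a canonical splitting for every dormant $\mr{PGL}_2$-oper $\msE$ on $\msX$. For $g \geq 1$, the map $\kappa_l$ is bijective and the splitting is $\theta_l \circ \kappa_l^{-1}$.

In particular, for every dormant $\mr{SL}_2$-oper $\msF$ on $\msX$ with theta characteristic $\varTheta$, there is a canonical decomposition
\[
H^1_{\mr{dR}}(X, \mr{Sym}^{2l}\msF) = H^0(X, \varTheta^{2l+2}) \oplus H^0(X, \varTheta^{2l+2}(-D))^\vee.
\]
\end{intthm}

For $g \geq 1$, this is exactly the splitting of \cite{Wak1}. For $g = 0$, ours is defined differently: it is elementary, and it uses the first two marked points in place of dormancy. Some change is unavoidable here. In \cite[Corollary 7.6, (ii)]{Wak1}, the bijectivity of $\kappa_l$ on a general curve is asserted for all $(g, r)$, but this is false in genus zero.

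\begin{intthm}[cf. \S\,\ref{SSCounter}] \label{ThB}
Let $p = 109$ and $r \geq 3$. Every smooth $r$-pointed curve of genus $0$ carries a dormant $\mr{PGL}_2$-oper for which $\kappa_2$ is not injective. If $r$ is even, this oper comes from a dormant $\mr{SL}_2$-oper.
\end{intthm}

\subsection{Outline of the argument and earlier work}

In \cite{Wak1}, the sequence (\ref{Hodge}) is realized as a direct summand of a sequence of deformation spaces attached to a $\mr{PGL}_n$-oper with $n = \frac{p-1}{2}$. The proof then rests on two theorems: the generic \'etaleness of the moduli of dormant $\mr{PGL}_n$-opers (cf.~\cite[Theorem G]{Wak2}), and Mochizuki's theorem that the moduli stack of dormant $\mr{PGL}_2$-opers of given radii is irreducible and finite over $\overline{\mcM}_{g,r}$. We know of no other proof.

We keep only the second theorem (cf. Theorem \ref{ThMoch}), which concerns rank two alone and holds in genus zero as well. For $g \geq 1$, the argument has three steps.
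\begin{itemize}
\item[(1)] By Riemann-Roch, $\kappa_l$ is bijective if and only if a Cartier map is injective on $H^0(X, \Omega^{l+1})$. This condition is open, so one example for each choice of radii is enough.
\item[(2)] The oper on the $3$-pointed line with exponent differences $(\frac12, a, \frac12)$ is solved by the function $z^a$ on a double cover. For this oper, injectivity follows from the fact that exact forms have no residues.
\item[(3)] These opers can be glued in a cycle along the points of exponent difference $\frac12$. This produces an example for every choice of radii.
\end{itemize}

The method of degenerating to $3$-pointed lines goes back to \cite{Mzk2} and is also used in \cite{Wak2}. Step (1) is a direct form of \cite[Proposition 7.4]{Wak1}, with the dimension count of \cite[Proposition 6.18]{Wak2}; we prove it from scratch. A componentwise criterion for ordinariness appears in \cite[Proposition 2.6.1]{Wak5}. The equations in Step (2) are the dihedral entries of Schwarz's list \cite{Sch}, and the description of dormant opers by rational functions is familiar from \cite{Mzk2}, \cite{Oss}, and \cite{Hos}. What appears to be new is the use of the dihedral equations in Steps (2) and (3), together with Theorem \ref{ThB}.

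\subsection{Notation and Conventions}

We fix $k$, $p$, $l$, and $(g, r)$ as in Theorem \ref{ThA}. Marked points are ordered, cohomology is taken in the Zariski topology, and $\Omega^j$ means $\Omega^{\otimes j}$. Since $\Omega$ is ample and $X$ is reduced, Serre duality gives
\begin{equation} \label{vanish}
H^0(X, \Omega^{-j}) = H^1(X, \Omega^{j+1}) = 0 \qquad (j \geq 1).
\end{equation}

A local generator $\eta$ of $\Omega$ has a dual logarithmic derivation $\partial$, defined by $dh = (\partial h)\eta$. If $X$ is smooth, then near any point there is a generator $\eta = dt/t$, where $t$ is a uniformizer if the point is marked, and $t-1$ is a uniformizer if it is not. We call such a generator {\bf standard}. It satisfies $\partial^p = \partial$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Opers and their symmetric products}

In this section, we recall the local description of $\mr{PGL}_2$-opers, state Mochizuki's theorem, and derive (\ref{Hodge}). From now on, ``oper'' means ``$\mr{PGL}_2$-oper''. The definitions apply equally to families of pointed stable curves; see \cite[Chap.\,I]{Mzk2} or \cite[Chap.\,2]{Wak2}.

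\subsection{Potentials and exponents} \label{SSPot}

Relative to a local generator $\eta$ of $\Omega$, an oper has a unique normal form. It is the projectivization of $\mcO e_1 \oplus \mcO e_2$, with the line $\mcO e_1$ and the connection
\[
\nabla_\partial e_1 = e_2, \qquad \nabla_\partial e_2 = q e_1.
\]
We call the function $q$ the {\bf potential}. If $\eta = h \eta'$, the normal form relative to $\eta'$ has $e'_1 = h^{-1/2} e_1$ and $e'_2 = \nabla_{h\partial} e'_1$; the square root disappears after projectivization. Applying $\nabla_{h\partial}$ once more gives
\begin{equation} \label{rule}
q' = h^2 q + \tfrac14 (\partial h)^2 - \tfrac12 h \, \partial^2 h.
\end{equation}
Thus an oper is the same as a system of regular local potentials obeying (\ref{rule}). A line bundle $\varTheta$ with $\varTheta^2 \cong \Omega$ specifies the square roots, and so lifts the oper to an $\mr{SL}_2$-oper. Either object is dormant if and only if $\nabla_\partial^p = \nabla_{\partial^p}$ in the normal forms.

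At a marked point, take $\eta$ with residue $\pm 1$ and write the value of $q$ as $a^2/4$. We call $a$, which is defined up to sign, the {\bf exponent}; the radius in the sense of \cite{Mzk2} is $a/2$. The residue $R$ of the connection is a nonzero matrix with eigenvalues $\pm a/2$. For a dormant oper we have $R^p = R$, so $R$ is diagonalizable with eigenvalues in $\mbF_p$. Hence $a \in \mbF_p^\times$.

\subsection{The moduli space of dormant opers}

For $\bfa = (a_i)_{i=1}^r \in (\mbF_p^\times)^r$, let $\mcN_\bfa$ be the $k$-stack of $r$-pointed stable curves of genus $g$ with a dormant oper of exponents $\bfa$. (If $r = 0$, then $\bfa$ is the empty tuple.)

\begin{thm}[{Mochizuki \cite[Chap.\,II, Theorem 2.8]{Mzk2}}] \label{ThMoch}
The stack $\mcN_\bfa$ is finite over $\overline{\mcM}_{g,r}$. If it is nonempty, then it is smooth over $k$ and connected, hence irreducible.
\end{thm}

For this statement in the language of opers, see \cite[proof of Corollary 6.4.1]{Wak3} or \cite[\S\,1.2]{AMW}. The irreducibility is extended to higher level in \cite{Wak4}.

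\subsection{The de Rham cohomology of a symmetric product} \label{SSSym}

The flat bundle $\mr{Sym}^{2l}\msE = (\mcV, \nabla)$ is associated to the representation $\mr{Sym}^{2l} \otimes \det^{-l}$ of $\mr{PGL}_2$. It equals $\mr{Sym}^{2l}\msF$ if $\msE$ comes from an $\mr{SL}_2$-oper $\msF$. It has the local basis $v_j := e_1^{l+j} e_2^{l-j}$ ($-l \leq j \leq l$), with
\[
\nabla_\partial v_j = (l+j) v_{j-1} + (l-j) q v_{j+1}.
\]
The $v_i$ with $i \geq j$ span a subbundle $\mcV^j$, and $v_j \mapsto \eta^j$ identifies $\mcV^j/\mcV^{j+1}$ with $\Omega^j$. In particular, $\deg \mcV = 0$, and we have natural maps
\[
\Omega^{l+1} = \Omega \otimes \mcV^l \hookrightarrow \Omega \otimes \mcV, \qquad \mcV \twoheadrightarrow \mcV/\mcV^{1-l} = \Omega^{-l}.
\]
These induce the two maps in (\ref{Hodge}).

Since $l + j \neq 0$ in $k$ for $-l < j \leq l$, the map $\mcV^{1-l} \to \Omega \otimes (\mcV/\mcV^l)$ induced by $\nabla$ is bijective on graded pieces, hence bijective. So a local section $u$ of $\Omega^{-l}$ has a unique lift $\widetilde{u} \in \mcV$ with $\nabla \widetilde{u} \in \Omega^{l+1}$, and the de Rham complex is quasi-isomorphic to its subcomplex
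\begin{equation} \label{Bol}
B : \Omega^{-l} \longrightarrow \Omega^{l+1}, \qquad u \longmapsto \nabla \widetilde{u}.
\end{equation}
This is the classical operator of Bol \cite{Bol}. The hypercohomology sequence of (\ref{Bol}), together with (\ref{vanish}), shows that (\ref{Hodge}) is exact.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ordinariness for dormant opers}

This section turns the bijectivity of $\kappa_l$ into a question about exact rational $1$-forms, and answers that question for the dihedral opers.

\subsection{The Cartier map}

Let $\msE$ be a dormant oper on a pointed stable curve, or on a family of them. Define
\[
C : \Omega \otimes \mcV \longrightarrow \Omega^p \otimes \mcV, \qquad C(\eta \otimes v) := \eta^p \otimes \bigl(\nabla_\partial^{p-1} v - \eta(\partial^p) v\bigr).
\]
This does not depend on $\eta$. Indeed, if we extend $\nabla$ to $\mcV \oplus \mcO e$ by $\nabla e = \eta \otimes v$, then $C(\eta \otimes v)$ is the value at $e$ of the $p$-curvature $\eta^p \otimes (\nabla_\partial^p - \nabla_{\partial^p})$. The map $C$ is linear over the base and commutes with base change. Dormancy gives $C \circ \nabla = 0$.

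\begin{defi}
We say that $\msE$ is {\bf $l$-ordinary} if $C$ is injective on $H^0(X, \Omega^{l+1})$.
\end{defi}

\begin{prop} \label{PrOrd}
Let $\msE$ be a dormant oper on $\msX$, with $X$ smooth. Then the following are equivalent: {\rm (a)} $\msE$ is $l$-ordinary; {\rm (b)} $\kappa_l$ is injective; {\rm (c)} $\kappa_l$ is bijective.
\end{prop}

\begin{proof}
We use standard generators $\eta = dt/t$ throughout. If $C(\eta \otimes v) = 0$, then $v = \nabla_\partial(\nabla_\partial^{p-2} v)$. Hence $\mr{Ker}(C) = \mr{Im}(\nabla)$ as sheaves. Put $\mcK := \mr{Ker}(\nabla)$. The exact sequence
\[
0 \longrightarrow H^1(X, \mcK) \xrightarrow{\ \theta_l \ } H^1_{\mr{dR}}(X, \mr{Sym}^{2l}\msE) \longrightarrow H^0(X, \mr{Coker}(\nabla))
\]
and (\ref{Hodge}) identify $\mr{Ker}(\kappa_l)$ with the space of those $\omega \in H^0(X, \Omega^{l+1})$ that lie locally in $\mr{Im}(\nabla)$. This proves (a) $\Leftrightarrow$ (b).

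For (b) $\Rightarrow$ (c), we compare dimensions. Since $\nabla_\partial^p = \nabla_\partial$, each stalk $\mcV_x$ is a sum of eigenspaces of $\nabla_\partial$ with eigenvalues in $\mbF_p$. It therefore has an $\mcO_x$-basis $\{w_j\}$ with $\nabla_\partial w_j = -n_j w_j$ and $0 \leq n_j < p$. The sections $t^{n_j} w_j$ form a basis of $\mcK_x$ over $\mcO_x^p$. So $\mcK$ is a vector bundle of rank $2l+1$ on the Frobenius twist of $X$, and its Frobenius pull-back is a subsheaf of $\mcV$. The colength is $0$ at an unmarked point, where $t$ is a unit, and $\sum_j n_j$ at a marked point.

At a marked point of exponent $a$, the residue of $\nabla$ on $\mcV$ has the eigenvalues $0, \pm a, \dots, \pm la$. Each of the $l$ nonzero pairs contributes $p$ to $\sum_j n_j$. As $\deg \mcV = 0$, we get $\deg \mcK = -lr$. By Riemann-Roch and (\ref{vanish}),
\[
h^1(\mcK) \geq -\chi(\mcK) = (2l+1)(g-1) + lr = h^1(\Omega^{-l}).
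\]
Thus $\kappa_l$ is bijective as soon as it is injective.
\end{proof}

\subsection{Developing functions}

Let $X$ be smooth, and let $L$ be a finite separable extension of $k(X)$. We call $f \in L$ a {\bf developing function} of an oper $\msE$ if $df \neq 0$ and the potential of $\msE$ relative to $df$, computed over $L$ by (\ref{rule}), is zero.

\begin{lemma} \label{LeDev}
Suppose that $\msE$ has a developing function $f \in L$. Then $\msE$ is dormant. Moreover, a section $\omega$ of $\Omega^{l+1}$ satisfies $C(\omega) = 0$ if and only if the $1$-forms
\[
f^j \omega/(df)^l \qquad (0 \leq j \leq 2l)
\]
are all exact, i.e., lie in $dL$.
\end{lemma}

\begin{proof}
The vanishing of the $p$-curvature, and that of $C(\omega)$, can be checked over $L$. Take $\eta = df$, so that $\partial^p = 0$ and $q = 0$. Then $s := e_1 - f e_2$ and $e_2$ form a horizontal basis, so $\msE$ is dormant. Write $\omega = \phi \, (df)^{l+1}$. As an element of $\Omega \otimes \mcV$,
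\[
\omega = df \otimes \phi \, e_1^{2l} = df \otimes \sum_{j=0}^{2l} \binom{2l}{j} f^j \phi \cdot s^{2l-j} e_2^j.
\]
The binomial coefficients are nonzero because $2l < p$. So $C(\omega) = 0$ if and only if $\partial^{p-1}(f^j \phi) = 0$ for all these $j$. Finally, $\mr{Ker}(\partial^{p-1}) = \partial L$, because $L = \bigoplus_{i=0}^{p-1} L^p f^i$.
\end{proof}

\subsection{Dihedral opers on the $3$-pointed line}

Let $\msP$ be the projective line with coordinate $x$ and marked points $0, 1, \infty$. The next proposition is the main point of the proof.

\begin{prop} \label{PrDih}
For every $a \in \{1, \dots, p-1\}$, there is an $l$-ordinary dormant oper $\msE_a$ on $\msP$ with exponents $\frac12, a, \frac12$ at $0, 1, \infty$, respectively.
\end{prop}

\begin{proof}
The form $dx/x$ generates $\Omega$ away from $x = 1$. Relative to it, take the potential
\[
q_a := \frac{1}{16} + \frac{a^2-1}{4} \cdot \frac{x}{(x-1)^2}.
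\]
Its value at $0$ and $\infty$ is $\frac{1}{16}$. By (\ref{rule}) with $h = (x-1)/x$, the potential relative to $dx/(x-1)$ is regular at $x = 1$, with value $\frac{a^2-1}{4} + \frac14 = \frac{a^2}{4}$. This defines an oper $\msE_a$ with the stated exponents.

Pass to the double cover $x = \bigl(\frac{1+z}{1-z}\bigr)^2$. We claim that $f := z^a$ is a developing function. Since $df = af \, dz/z$, the potential $0$ relative to $df$ corresponds to the potential $a^2/4$ relative to $dz/z$. Next, $dz/z = h \, dx/x$ with $h = (z^{-1} - z)/4$. For $\partial = z \, d/dz$, we have
\[
\partial^2 h = h, \qquad (\partial h)^2 = h^2 + \tfrac14, \qquad h^2 = x/(x-1)^2.
\]
So (\ref{rule}) turns $a^2/4$ into $q_a$, which proves the claim. In particular, $\msE_a$ is dormant.

Now let $\omega \in H^0(\mbP^1, \Omega^{l+1})$ satisfy $C(\omega) = 0$, and write its pull-back as $\phi \, (dz/z)^{l+1}$. The points above the marked points are $z = 0, \infty, \pm 1$, and logarithmic forms pull back to logarithmic forms. Hence $\phi$ is regular away from $\pm 1$, and its poles have order at most $l+1$. Lemma \ref{LeDev}, applied with the indices $l, \dots, 2l$, shows that
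\[
P(f) \, \phi \, \frac{dz}{z} \ \text{ is exact for every $P \in k[T]$ of degree at most $l$.}
\]
Suppose that $\phi$ has a pole of order $m \geq 1$ at $\varepsilon \in \{\pm 1\}$. Since $f - f(\varepsilon)$ is a uniformizer at $\varepsilon$, the choice $P = (T - f(\varepsilon))^{m-1}$ gives an exact form with a simple pole, which is impossible. So $\phi$ is constant. The choice $P = 1$ then gives an exact form with residue $\phi$ at $z = 0$. Hence $\phi = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The canonical decompositions}

We now prove Theorem \ref{ThA}, first for $g \geq 1$ and then for $g = 0$. The last subsection proves Theorem \ref{ThB} and is not needed for Theorem \ref{ThA}.

\subsection{Curves of positive genus}

\begin{lemma} \label{LeCycle}
If $g \geq 1$, then $\mcN_\bfa$ has an $l$-ordinary point for every $\bfa \in (\mbF_p^\times)^r$.
\end{lemma}

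\begin{proof}
Take $n := 2g-2+r$ copies $\msP_1, \dots, \msP_n$ of $\msP$; note that $n \geq r$. Glue $\infty \in \msP_i$ to $0 \in \msP_{i+1}$, with indices modulo $n$. This gives a cycle of arithmetic genus $1$. Mark the point $1$ on each of the first $r$ copies, and glue the points $1$ on the other $2g-2$ copies in pairs. The result is an $r$-pointed stable curve $\msX_0$ of genus $g$, whose sheaf $\Omega$ pulls back to that of each $\msP_i$.

Put the oper $\msE_{a_i}$ on $\msP_i$ for $i \leq r$, and $\msE_1$ on the other copies. At a node, choose a local generator of $\Omega$ with residues $1$ and $-1$ on the two branches. The two exponents agree, so the two potentials take the same value there and define a regular function on the nodal curve. We thus obtain an oper of exponents $\bfa$ on $\msX_0$.

Since $\msX_0$ is reduced, a section of a vector bundle on it vanishes if it vanishes on every $\msP_i$. So the oper is dormant. Likewise, a global section of $\Omega^{l+1}$ killed by $C$ vanishes on every $\msP_i$ by Proposition \ref{PrDih}, and hence is zero.
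\end{proof}

\begin{thm} \label{ThPos}
Let $g \geq 1$. There is a dense open substack $\mcU$ of $\overline{\mcM}_{g,r}$ such that $\kappa_l$ is bijective for every dormant oper on every curve in $\mcU$.
\end{thm}

\begin{proof}
Let $\pi$ be the universal curve over $\mcN_\bfa$, and consider the linear map
\[
C : \pi_*(\Omega^{l+1}) \longrightarrow \pi_*(\Omega^p \otimes \mcV).
\]
The graded pieces of $\Omega^p \otimes \mcV$ are powers $\Omega^j$ with $j \geq p - l \geq 2$. By (\ref{vanish}), both sides are therefore vector bundles whose formation commutes with base change. So the points of $\mcN_\bfa$ that are not $l$-ordinary form a closed subset $Z_\bfa$.

By Lemma \ref{LeCycle}, $Z_\bfa \neq \mcN_\bfa$. By Theorem \ref{ThMoch}, we get $\dim Z_\bfa < \dim \mcN_\bfa \leq \dim \overline{\mcM}_{g,r}$, and the image of $Z_\bfa$ in $\overline{\mcM}_{g,r}$ is closed and nowhere dense. Let $\mcU$ be the locus of smooth curves outside these finitely many images. Every dormant oper has exponents in $(\mbF_p^\times)^r$ (cf. \S\,\ref{SSPot}), so every dormant oper on a curve in $\mcU$ is $l$-ordinary. Proposition \ref{PrOrd} completes the proof.
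\end{proof}

\subsection{Curves of genus zero}

\begin{prop} \label{PrZero}
If $X$ is smooth of genus $0$, then (\ref{Hodge}) has a canonical splitting for every oper on $\msX$.
\end{prop}

\begin{proof}
Put $U_i := X \setminus \{\sigma_i\}$ for $i = 1, 2$. A \v{C}ech $1$-cocycle of the complex (\ref{Bol}) is a triple $(u, \omega_1, \omega_2)$ with
\[
u \in H^0(U_1 \cap U_2, \Omega^{-l}), \qquad \omega_i \in H^0(U_i, \Omega^{l+1}), \qquad Bu = \omega_1 - \omega_2.
\]
Take a coordinate $x$ with $\sigma_1 = \infty$ and $\sigma_2 = 0$. For a line bundle of degree $m$ trivialized on $U_1$, the monomial $x^j$ is regular on $U_1$ if and only if $j \geq 0$, and on $U_2$ if and only if $j \leq m$. Writing $N := l(r-2)$ and $M := (l+1)(r-2)$, we deduce two facts.
\begin{itemize}
\item Each $\xi \in H^1(X, \Omega^{-l})$ has a unique representative $u$ with poles of order less than $N$ at both $\sigma_1$ and $\sigma_2$. (It involves the monomials with $-N < j < 0$.)
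\item There is a unique decomposition $Bu = \omega_1 - \omega_2$ in which $\omega_1$ vanishes to order greater than $M$ at $\sigma_2$. (Here $\omega_1$ collects the monomials with $j > M$.)
\end{itemize}
Neither condition refers to the coordinate or the trivializations. So $\xi \mapsto [(u, \omega_1, \omega_2)]$ is a canonical linear section of (\ref{Hodge}).
\end{proof}

Theorem \ref{ThPos} and Proposition \ref{PrZero} prove the first part of Theorem \ref{ThA}. The assertion on $\mr{SL}_2$-opers follows by projectivization, using $\varTheta^2 \cong \Omega$ and Serre duality.

\subsection{Example: failure of ordinariness in genus zero} \label{SSCounter}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $p = 109$ and $l = 2$. Choose the coordinate $x$ so that $0, 1, \infty$ are among the marked points, and put
\[
f := \frac{x^4(3x-5)}{5x-3}, \qquad \text{so that} \qquad df = \frac{60 \, x^3 (x-1)^2}{(5x-3)^2} \, dx.
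\]
We first check that $f$ is a developing function of an oper on $\msX$. Let $\eta$ be a local generator of $\Omega$ with dual $\partial$, and write $df = h\eta$ and $w := \partial h/h$. By (\ref{rule}), the potential $0$ relative to $df$ becomes $\frac14 w^2 - \frac12 \partial w$ relative to $\eta$. This is regular wherever $h$ is a unit. It is also regular at the marked points, where $\partial$ is logarithmic. The only point left is $x = 3/5$, if it is unmarked. There $d(1/f)$ generates $\Omega$, and (\ref{rule}) with $h = -f^2$ shows that the potential relative to $d(1/f)$ is $0$.

We thus have an oper on $\msX$, and it is dormant by Lemma \ref{LeDev}. If $r$ is even, then $\Omega \cong \mcO(r-2)$ has a square root, and the oper lifts to a dormant $\mr{SL}_2$-oper.

The cubic differential $\omega := x^{-2}(x-1)^{-2}(dx)^3$ has double poles at $0, 1, \infty$ and no others, so it lies in $H^0(X, \Omega^3)$. For $0 \leq j \leq 4$, we have
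\[
\alpha_j := 60^2 \, \frac{f^j \omega}{(df)^2} = \frac{(3x-5)^j (5x-3)^{4-j}}{x^{8-4j} (x-1)^6} \, dx.
\]
The forms $\alpha_2, \alpha_3, \alpha_4$ are regular at $0$. The Taylor coefficients of $(x-1)^{-6}$ at $0$ begin with $1, 6, 21, 56, 126, 252, 462, 792$. Expanding the numerators, we find
\begin{align*}
\mr{Res}_0(\alpha_0) &= 81 \cdot 792 - 540 \cdot 462 + 1350 \cdot 252 - 1500 \cdot 126 + 625 \cdot 56 \\
&= 8 \cdot 109, \\
\mr{Res}_0(\alpha_1) &= 135 \cdot 56 - 756 \cdot 21 + 1530 \cdot 6 - 1300 \\
&= -4 \cdot 109.
\end{align*}
So all the residues at $0$ vanish in $k$. The substitution $x \mapsto 1/x$ takes $\alpha_j$ to $-\alpha_{4-j}$, so the residues at $\infty$ vanish too. By the residue theorem, so do those at $1$. All poles have order at most $8 < p$, so each $\alpha_j$ can be integrated term by term from its partial fraction expansion.

Lemma \ref{LeDev} now gives $C(\omega) = 0$. By Proposition \ref{PrOrd}, $\kappa_2$ is not injective.
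\end{proof}

\begin{rema}
By \cite[Proposition 7.4]{Wak1}, the dormant $\mr{PGL}_3$-oper induced by this example is not an \'etale point of its moduli space. So the generic \'etaleness theorem, in the form quoted in \cite[\S\,6.4]{Wak1}, also needs a restriction when $g = 0$. We draw no conclusion about that theorem for general curves of positive genus, and none of our proofs depends on it.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
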